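\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Cheng's transcendental function invariant]{A short proof of the invariance of Cheng's transcendental function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Cheng's transcendental function $F_K(t,s)$ is an invariant of virtual knots. One argument covers all oriented Reidemeister moves, and its only topological input is that two closed curves on a sphere have intersection number zero.
\end{abstract}
\maketitle

\section{Introduction}
Many invariants of virtual knots are signed counts of real crossings, sorted by an integer index. Such an index occurs in Turaev's work on virtual strings \cite{Tur2004} and in Henrich's degree one invariants \cite{Hen2010}. It underlies the writhe polynomial \cite{CG2013} and the affine index polynomial \cite{Kau2013}, and Jeong's zero polynomial \cite{Jeo2016} extracts further information from the crossings of index zero. Cheng \cite{Che2017} unified these invariants by refining the index of a crossing $c$ to a polynomial $g_c(s)$, defined modulo $s^{|\Ind(c)|}-1$. His main theorem says that the resulting function $F_K(t,s)$ is a virtual knot invariant.

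Cheng's proof works with Gauss diagrams. It starts from a list of properties of the index and from Polyak's generating set of Reidemeister moves \cite{Pol2010}. The third move splits into two cases, according to how its strands are joined outside the move. In each case one needs a linear relation among three indices, and then a computation of three index functions before and after the move. The extension to thickened surfaces in \cite[Proposition 5.6]{CGX2021} refers back to this argument.

The proof below needs none of these steps. We label the planar diagram by integers which change only at virtual crossings, so that each strand of a classical move carries a single label. Then $g_c(s)$ is an intersection number, weighted by the labels, of the two curves obtained by smoothing $c$. The part of this number inside the disk of the move depends only on the endpoints of the arcs there, so the move cannot change it. The argument also explains the modulus: $\Ind(c)$ is the jump in the label created by the smoothing.

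Several ingredients are known. The index is described by smoothing and intersection or linking numbers in \cite{Tur2004,Hen2010,FK2013}. It is computed from virtual crossings in \cite[Proposition 4.5(3)]{CFGMX2020} and \cite{Nik2020}, and our labelling is that of \cite[Section 3.2]{Che2026}. So formula \eqref{eq:ind} is not new, although we prove it. Comparing the halves of corresponding crossings is the idea behind Nikonov's homotopy index \cite{Nik2021,Nik2026}, and the final summation over crossings is the usual one for a chord index \cite{Che2021}. Our contribution is formula \eqref{eq:g} and its use in Lemma \ref{lem:local}.

Sections 2 and 3 fix the notation and state the theorem, and Section 4 contains the whole proof. In Section 5 we observe that the same argument applies to more general changes of a classical tangle.

\section{Virtual knots and intersection numbers}
A \emph{virtual knot diagram} is a generic immersion of an oriented circle in the plane, each of whose crossings is either real or virtual \cite{Kau1999}. Its \emph{Gauss diagram} is the circle, oriented counterclockwise, with one chord for each real crossing $c$. This chord is directed from the overpassing point $o_c$ to the underpassing point $u_c$, and it carries the writhe $w(c)=\pm1$.

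Virtual knots are diagrams up to planar isotopy and generalized Reidemeister moves. Isotopies and the moves involving virtual crossings do not change the Gauss diagram. The other moves are the classical moves $\Omega_1,\Omega_2,\Omega_3$, with any orientations, and each of them takes place in a disk without virtual crossings.

Let $r(c)$ be the set of chords which cross the chord $c$ from left to right, and $l(c)$ the set of those which cross it from right to left. Here the right side of $c$ is the arc running from $o_c$ to $u_c$. The \emph{index} of $c$ is
\[
\Ind(c)=\sum_{x\in r(c)}w(x)-\sum_{x\in l(c)}w(x).
\]

Let $\alpha$ and $\beta$ be oriented curves in general position. At a point $x$ where they meet, put $\varepsilon(x)=1$ if $\beta$ crosses $\alpha$ from left to right, and $\varepsilon(x)=-1$ otherwise. Their \emph{intersection number} is $\alpha\cdot\beta=\sum_x\varepsilon(x)$. If $x$ is a real crossing, then $\varepsilon(x)=w(x)$ when $\alpha$ passes under $\beta$, and $\varepsilon(x)=-w(x)$ when $\alpha$ passes over $\beta$. We use the following elementary fact in two forms.
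\begin{enumerate}
\item[(a)] Two closed curves in the plane or on the sphere have intersection number zero.
\item[(b)] For two arcs in a disk with endpoints on the boundary, the intersection number depends only on their initial and terminal points.
\end{enumerate}
To get (b) from (a), draw a second pair $\alpha',\beta'$ with the same endpoints on a second copy of the disk, and glue the two copies into a sphere. The closed curves $\alpha\cup(-\alpha')$ and $\beta\cup(-\beta')$ have intersection number $\alpha\cdot\beta-\alpha'\cdot\beta'$.

\section{The index function and $F_K(t,s)$}
Put $R_n=\mathbb{Z}[s,s^{-1}]/(s^{|n|}-1)$, so that $R_0=\mathbb{Z}[s,s^{-1}]$. Following \cite{Che2017}, the \emph{index function} of a real crossing $c$ of a diagram $K$ is
\[
g_c(s)=\sum_{x\in r(c)}w(x)s^{\Ind(x)}-\sum_{x\in l(c)}w(x)s^{-\Ind(x)}\in R_{\Ind(c)},
\]
and
\[
F_K(t,s)=\sum_c w(c)\bigl(t^{g_c(s)}-1\bigr),
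\]
where $c$ runs over the real crossings. The $t^g$ are independent formal symbols, with $t^0=1$. Since $g_c(1)=\Ind(c)$, each exponent determines the ring in which it lies. Exchanging the words left and right in the definition of $r(c)$ and $l(c)$ would only replace every $g_c$ by $-g_c$.

\begin{theorem}[{Cheng \cite[Theorem 3.1]{Che2017}}]\label{thm:main}
If two diagrams $K$ and $K'$ represent the same virtual knot, then $F_K(t,s)=F_{K'}(t,s)$.
\end{theorem}

\section{A proof of Theorem 3.1}
Walk along $K$ carrying an integer \emph{label} $m$. At a virtual crossing, lower the label by $1$ if the other branch comes from the left, and raise it by $1$ otherwise. At a real crossing, leave it alone. The two passages through a virtual crossing have opposite effects, so the label returns to its initial value.

The oriented smoothing of a real crossing $c$ gives two closed curves: $A$, which runs from $o_c$ to $u_c$, and $B$, which runs from $u_c$ to $o_c$. For a real crossing $x\in A\cap B$, let $\varepsilon(x)$ be its sign in $A\cdot B$, and let $m_A(x)$ and $m_B(x)$ be the labels of $A$ and $B$ at $x$.

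\begin{lemma}\label{lem:formula}
For every real crossing $c$,
\begin{align}
\Ind(c)&=m(u_c)-m(o_c),\label{eq:ind}\\
g_c(s)&=\sum_{x\in A\cap B\text{ real}}\varepsilon(x)\,s^{m_A(x)-m_B(x)}.\label{eq:g}
\end{align}
\end{lemma}
\begin{proof}
Among the real crossings of $A$ with $B$, those where $A$ passes under form $r(c)$ and have $\varepsilon=w$. The others form $l(c)$ and have $\varepsilon=-w$. So the real crossings contribute $\Ind(c)$ to $A\cdot B$, and by (a) the virtual ones contribute $-\Ind(c)$. The virtual self-crossings of $A$ have no net effect on the label, so the label changes by $\Ind(c)$ along $A$. This is \eqref{eq:ind}. Applied to $x$, it shows that $m_A(x)-m_B(x)$ equals $\Ind(x)$ for $x\in r(c)$ and $-\Ind(x)$ for $x\in l(c)$. This gives \eqref{eq:g}.
\end{proof}

Now let $K$ and $K'$ be diagrams, possibly equal, which coincide outside a disk $D$ and have no virtual crossings in $D$. Suppose that they meet $D$ in strands $X_1,\dots,X_k$ and $X_1',\dots,X_k'$, where $X_i$ and $X_i'$ have the same initial point and the same terminal point. Say that real crossings $c$ of $K$ and $c'$ of $K'$ \emph{match} if they are the same crossing outside $D$, or if for some $i\ne j$ the strand $X_i$ passes over $X_j$ at $c$ and $X_i'$ passes over $X_j'$ at $c'$.

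\begin{lemma}\label{lem:local}
Matching crossings have the same index and the same index function.
\end{lemma}
\begin{proof}
Labels do not change inside $D$. So we may give $K$ and $K'$ the same labels outside $D$, and then $X_i$ and $X_i'$ carry the same constant label. By \eqref{eq:ind}, $c$ and $c'$ have the same index $n$.

Smooth $c$ and $c'$. If they lie in $D$, this exchanges the terminal points of the $i$th and $j$th strands in both diagrams. In any event the two smoothed diagrams meet $D$ in arcs with the same endpoints, and their curves $A$ agree outside $D$, as do their curves $B$. Hence the crossings outside $D$ contribute equally to \eqref{eq:g} for $c$ and for $c'$.

Along an arc in $D$ the label can jump only at the smoothing, and there it jumps by $\pm n$, by \eqref{eq:ind}. So each arc $\alpha$ has a single label $m(\alpha)$ modulo $n$, which can be read at its endpoints. The crossings inside $D$ therefore contribute
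\[
\sum_{\alpha,\beta}(\alpha\cdot\beta)\,s^{m(\alpha)-m(\beta)}\in R_n,
\]
where $\alpha$ and $\beta$ run over the arcs of $A$ and of $B$ in $D$. By (b), this sum is the same for $c$ and $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $F_K$ is defined from the Gauss diagram, we may assume that $K$ and $K'$ differ by a classical move in a disk $D$. By Lemma \ref{lem:local}, the crossings outside $D$ contribute equally to $F_K$ and $F_{K'}$. The chord of an $\Omega_1$ crossing meets no other chord, so it contributes $\pm(t^0-1)=0$. The two crossings of $\Omega_2$ match each other (compare their diagram with itself) and have opposite writhes, so they cancel. The three crossings before $\Omega_3$ match the three after it, with the same writhes, so they contribute equally.
\end{proof}

\section{A further property of $F_K(t,s)$}
Lemma \ref{lem:local} allows any classical tangle in $D$, and so it proves more than Theorem \ref{thm:main}. For $K$ and $K'$ as in that lemma, let $\ell_{ij}$ be the sum of the writhes of the crossings at which $X_i$ passes over $X_j$, and define $\ell'_{ij}$ in the same way for $K'$.

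\begin{proposition}
If $\ell_{ij}=\ell'_{ij}$ for all $i\ne j$, then $F_K(t,s)=F_{K'}(t,s)$.
\end{proposition}
\begin{proof}
Let $c$ be a self-crossing of a strand in $D$. Then $\Ind(c)=0$ by \eqref{eq:ind}, and one of $A$, $B$ is a closed curve inside $D$ with constant label. The other meets $D$ in arcs with constant labels. Each of these arcs can be closed up outside $D$, so by (a) it has intersection number zero with that closed curve. Hence $g_c=0$ by \eqref{eq:g}, and $c$ contributes nothing.

For $i\neq j$, Lemma \ref{lem:local} shows that all crossings of the $i$th strand over the $j$th, in either diagram, have a common index function $g$. They contribute $\ell_{ij}(t^g-1)$ to $F_K$ and $\ell'_{ij}(t^g-1)$ to $F_{K'}$. The crossings outside $D$ contribute equally, by the same lemma.
\end{proof}

For example, $F_K(t,s)$ is unchanged by the $\Delta$-move, which is the picture of $\Omega_3$ with the three strands passing over one another cyclically.

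\end{document}
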